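\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathtools,mathpartir}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tran}[1]{\xrightarrow{#1}}
\newcommand{\ftran}[1]{\xrightharpoonup{#1}}
\newcommand{\rtran}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\enc}[1]{\llbracket #1\rrbracket}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\Co}[1]{\overline{#1}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\rec}[2]{\mathtt{rec}\,#1.#2}
\newcommand{\op}{\mathsf{op}}
\newcommand{\fn}{\mathrm{fn}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\tick}{\checkmark}
\newcommand{\sel}{\mathrel{\triangleright}}
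\newcommand{\below}{\sqsubseteq}

\title{A Short Proof that CCSK Has No Basic, Success-Sensitive\\ Encoding into CCS or the $\pi$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CCSK extends CCS with the ability to undo actions. Lanese, Mezzina, Phillips, Ulidowski and Yuen have shown that it has no basic, success-sensitive encoding into CCS or the $\pi$-calculus. Most of their proof is spent on a property of the target calculi: no barb is lost when an invisible subprocess is replaced by an arbitrary one. We give a short, self-contained proof of their theorem. We describe replacement by a syntactic relation with two clauses, check that the relation survives substitution, and show by one induction on transitions that it is a simulation. The argument treats both targets together, and needs neither step-indexed preorders nor congruence results for them.
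\end{abstract}

\section{Introduction}

A process of a reversible calculus carries a record of its past, which it uses to run backwards. In CCSK~\cite{PU07} the record consists of keys attached to the prefixes already executed. The past of one subprocess can then constrain the rest of the system, since an action cannot be undone before its consequences are.

Lanese, Mezzina, Phillips, Ulidowski and Yuen~\cite{LMPUY26} turned this observation into a separation theorem: CCSK has no basic, success-sensitive encoding into CCS or the $\pi$-calculus~\cite[Thm.~4.18]{LMPUY26}. Their proof has two halves. In CCSK, replacing $\nil$ by a process with a past can prevent success; a small example shows this. In the target calculi, replacing an invisible process $I$ by any process $P$ in a context $C$ never prevents success. We call this the \emph{replacement property}.

The second half is where the work lies. Following Pugliese and Tiezzi~\cite{PT20}, it is proved by comparing $C[I]$ and $C[P]$ in a step-indexed simulation preorder, by induction on $C$. One must then carry the preorder through each operator. Input prefix does not preserve it in general, and recursion calls for a generalised statement and a further, nested induction. The development takes seventeen lemmas~\cite[App.~A.2]{LMPUY26}, over half of which are justified by reference to~\cite{PT20}. It is natural to ask: \emph{can the replacement property be read directly from the transition rules?}

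We show that it can, and obtain the following.
\begin{description}
\item[Replacement property:] We define a relation that contains all pairs $(C[I],C[P])$ by construction (Definition~\ref{def:below}), so there is nothing to prove about contexts. After two lemmas on substitution, a single induction with three cases shows that it is a simulation (Lemma~\ref{lem:sim}).
\item[Separation theorem:] Together with the example of~\cite{LMPUY26}, this gives the theorem under its original hypotheses (Theorem~\ref{thm:main}). The targets may have unguarded choice and unguarded recursion, and CCS may have relabelling.
\end{description}
The only result we quote is the textbook fact that structural congruence commutes with transitions. It serves to reconcile two presentations of the semantics (Remark~\ref{rem:str}).

\medskip
\noindent{\bf Structure of the paper}: Sections~\ref{sec:ccsk} and~\ref{sec:pi} fix the source and target calculi. Section~\ref{sec:sep} contains the whole proof. Section~\ref{sec:conc} compares it with earlier work.

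\section{CCSK: syntax and operational semantics}\label{sec:ccsk}

Let $\alpha$ range over names $a,b,\ldots$ and co-names $\Co a,\Co b,\ldots$, let $\mu$ range over these and $\tau$, and let $h,k,m,n$ be \emph{keys}. The processes of CCSK are
\[
P ::= \textstyle\sum_{i}\rho_i.P_i \;\;\big|\;\; P\mid Q \;\;\big|\;\; \nu a.P
\qquad\qquad \rho ::= \mu \;\;\big|\;\; \mu[k]
\]
where $\mu[k]$ is an executed prefix and $\nil$ is the empty sum. A process without keys is \emph{standard}. We shall only run processes built from $\nil$, prefixing and parallel composition. Their forward transitions are generated by the rules below, up to the commutative monoid laws for~$\mid$.
\begin{mathpar}
\inferrule{P\text{ standard}}{\mu.P\ftran{\mu[k]}\mu[k].P}\and
\inferrule{P\ftran{\mu[h]}P'\\ h\neq k}{\alpha[k].P\ftran{\mu[h]}\alpha[k].P'}\\
\inferrule{P\ftran{\mu[k]}P'\\ k\text{ not in }Q}{P\mid Q\ftran{\mu[k]}P'\mid Q}\and
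\inferrule{P\ftran{\alpha[k]}P'\\ Q\ftran{\Co\alpha[k]}Q'}{P\mid Q\ftran{\tau[k]}P'\mid Q'}
\end{mathpar}
Backward transitions are the converses: $P'\rtran{\mu[k]}P$ iff $P\ftran{\mu[k]}P'$. As in~\cite{LMPUY26}, only processes \emph{reachable} from a standard process are considered.

A \emph{reduction} $P\to P'$ is a transition labelled $\tau[k]$, in either direction. A transition labelled $\alpha[k]$ gives a forward \emph{barb} $P\downarrow\alpha$ or a backward barb $P\downarrow\underline{\alpha}$, according to its direction.

\section{CCS and the $\pi$-calculus: syntax and operational semantics}\label{sec:pi}

The terms of the $\pi$-calculus are
\[
R,S ::= \pi.R \;\;\big|\;\; \textstyle\sum_i R_i \;\;\big|\;\; R\mid S \;\;\big|\;\; \nu a.R \;\;\big|\;\; \rec X R \;\;\big|\;\; X
\qquad\quad \pi ::= a(x)\;\;\big|\;\;\Co a\tup b\;\;\big|\;\;\tau .
\]
There is no matching. A \emph{process} is a term without free recursion variables. Figure~\ref{fig:pi} gives the early semantics. A label $\mu$ is $\tau$, an input $ab$, a free output $\Co a\tup b$ or a bound output $\Co a(b)$; here $a$ is the \emph{subject} and $b$ the \emph{object}. We write $\fn$, $\bn$ and $\mathrm n$ for free, bound and all names. Terms are taken up to $\alpha$-conversion, and bound names in terms, labels and derivations are chosen fresh when needed. Such renaming does not change the height of a derivation.

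\begin{figure}[t]
\emph{Axioms}
\begin{mathpar}
a(x).R\tran{av}R\{v/x\}\and
\Co a\tup v.R\tran{\Co a\tup v}R\and
\tau.R\tran{\tau}R
\end{mathpar}
\emph{Selection rules}
\begin{mathpar}
\inferrule*[left=Sum]{R_j\tran\mu R'}{\textstyle\sum_i R_i\tran\mu R'}\and
\inferrule*[left=Rec]{R\{\rec X R/X\}\tran\mu R'}{\rec X R\tran\mu R'}
\end{mathpar}
\emph{Static rules}
\begin{mathpar}
\inferrule*[left=Par]{R\tran\mu R'\\ \bn(\mu)\cap\fn(S)=\emptyset}{R\mid S\tran\mu R'\mid S}\and
\inferrule*[left=Res]{R\tran\mu R'\\ a\notin\mathrm n(\mu)}{\nu a.R\tran\mu\nu a.R'}\and
\inferrule*[left=Com]{R\tran{\Co a\tup v}R'\\ S\tran{av}S'}{R\mid S\tran\tau R'\mid S'}\and
\inferrule*[left=Open]{R\tran{\Co a\tup b}R'\\ a\neq b}{\nu b.R\tran{\Co a(b)}R'}\and
\inferrule*[left=Close]{R\tran{\Co a(b)}R'\\ S\tran{ab}S'\\ b\notin\fn(S)}{R\mid S\tran\tau\nu b.(R'\mid S')}
\end{mathpar}
\caption{Early transition rules. \textsc{Par}, \textsc{Com} and \textsc{Close} also have symmetric versions.}\label{fig:pi}
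\end{figure}

For CCS~\cite{Mil89}, erase all objects and drop \textsc{Open} and \textsc{Close}. We also allow Milner's restriction $R\backslash L$ and relabelling $R[f]$. Both have static rules: an instance of \textsc{Res} requiring $\mu,\Co\mu\notin L$, and a rule \textsc{Rel} that infers $R[f]\tran{f(\mu)}R'[f]$ from $R\tran\mu R'$, where $f(\tau)=\tau$. In CCS no names are passed, so statements about name substitution below concern the $\pi$-calculus only.

In both calculi a reduction $R\to R'$ is a $\tau$-transition. We write $R\downarrow a$ if $R$ has an input with subject $a$, and $R\downarrow\Co a$ if it has an output with subject $a$.

Define \emph{selection} $\sel$ on terms by
\[
\textstyle\sum_i R_i\sel R_j\quad\text{(for each index $j$)}\qquad\qquad \rec X R\sel R\{\rec X R/X\}.
\]
The two selection rules say that if $R\sel R_0$ then every transition of $R_0$ is a transition of $R$. Selection introduces no free names. It commutes with substituting a name for a name, and with substituting a process for a variable.

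\begin{remark}[Structural congruence]\label{rem:str}
In~\cite{LMPUY26} choice and recursion are guarded, and an extra rule closes transitions under structural congruence $\equiv$. That rule does not change which barbs can be reached. Indeed, without it, $R\equiv S$ and $S\tran\mu S'$ imply $R\tran\mu R'$ for some $R'\equiv S'$~\cite[Lemma~1.4.15(1)]{SW01}, so its uses can be moved to the end of a computation and dropped. The textbook has replication in place of recursion. The one new case, where $\rec X R\equiv\rec X S$ comes from $R\equiv S$, follows from the statement for $R$ and $S$: as $X$ is guarded, the transitions of $\rec X R$ are those of $R$, with $\rec X R$ then put for $X$ in the target. The same applies to CCS.
\end{remark}

\section{Separation result}\label{sec:sep}

In all three calculi, $P\Downarrow\alpha$ means that $P\to^*P'$ and $P'\downarrow\alpha$ for some $P'$. A process is \emph{invisible} if this holds for no barb, and \emph{visible} otherwise. Thus every transition of an invisible process is a reduction, and leads to an invisible process. Success is signalled by a fixed name $\tick$, observed as a (forward) input barb. A \emph{context} is a term with holes; filling a hole may capture names.

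\begin{definition}[{\cite{PT20,Gor10}}]\label{def:basic}
An encoding $\enc\cdot$ is
\begin{enumerate}
\item \emph{compositional} if each source operator $\op$ has a target context $C_\op$ such that $\enc{\op(P_1,\ldots,P_r)}=C_\op[\enc{P_1},\ldots,\enc{P_r}]$ for all arguments;
\item \emph{interaction sensitive} if, for all $P$, $P$ is visible iff $\enc P$ is visible;
\item \emph{success sensitive} if, for all $P$, $P\Downarrow\tick$ iff $\enc P\Downarrow\tick$.
\end{enumerate}
It is \emph{basic} if it satisfies the first two conditions.
\end{definition}

\subsection{Replacement in the target calculi}

Throughout this subsection we work in CCS or the $\pi$-calculus. We let $\op$ range over all term formers. Each variable $X$ counts as a nullary former, and each $\pi.(\cdot)$, $\nu a.(\cdot)$ and $\rec X{(\cdot)}$ as a unary one.

\begin{definition}[Replacement relation]\label{def:below}
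Let $\below$ be the least relation on terms such that:
\begin{description}
\item[(Inv)] $I\below S$ for every invisible process $I$ and every term $S$;
\item[(Op)] $\op(R_i)_i\below S$ whenever $S\sel^*\op(S_i)_i$ and $R_i\below S_i$ for all $i$.
\end{description}
\end{definition}

Using (Op) with no selection steps, we see that $\below$ is reflexive and preserved by every term former. Hence $C[I]\below C[P]$ whenever $I$ is invisible. It is also immediate from the two clauses that
\begin{equation}\label{eq:sel}
R\below S_0\ \text{ and }\ S\sel^*S_0\quad\text{imply}\quad R\below S .
\end{equation}
The definition is invariant under permutations of names and of variables, so a binder in (Op) can be renamed on both sides at once.

\begin{example}
In CCS let $R=\rec X{(\tau.\nil\mid a.X)}$ and $S=\rec X{(\nil\mid a.X)}$. Then $R\below S$, since $\tau.\nil$ is invisible. The step $R\to\nil\mid a.R$ unfolds the recursion on the left, while $S$ cannot reduce. We still have $\nil\mid a.R\below S$, because $S\sel\nil\mid a.S$. This is the purpose of selection in (Op).
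\end{example}

An input in the context may substitute a name into an invisible process. We first check that this cannot make it visible.

\begin{lemma}\label{lem:inv}
If $I$ is invisible then so is $I\{v/x\}$.
\end{lemma}
\begin{proof}
Let $\sigma=\{v/x\}$, and keep all bound names different from $x$ and $v$. Say that $R\sigma\tran\mu T$ \emph{lifts} if $R\tran\lambda R'$ for some $\lambda,R'$ with $\lambda\sigma=\mu$ and $R'\sigma=T$. By induction on derivations, for every process $R$:
\begin{enumerate}
\item[(i)] each output of $R\sigma$ lifts, and each input with object $w\sigma$ lifts to one with object $w$;
\item[(ii)] each reduction of $R\sigma$ lifts, unless $R$ has a barb $x$ or $\Co x$.
\end{enumerate}
For (i), apply the same rules to $R$. The axioms lift, and $\sigma$ commutes with selection. Each side condition compares a bound name with other names, and $\sigma$ does not change the outcome.

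For (ii), the only new cases are \textsc{Com} and \textsc{Close}. By (i), lift the output premise, and then lift the input premise with the same object. The subjects $c,d$ of the lifted premises satisfy $c\sigma=d\sigma$. If $c=d$, the rule applies to $R$. Otherwise one of them is $x$, and \textsc{Par} gives $R$ a barb $x$ or $\Co x$. Every rule with a $\tau$ premise passes such a barb on, since $x$ is not bound.

Now let $J$ be invisible. By (i), $J\sigma$ has no barb (an enabled input accepts any object, in particular $v=v\sigma$). By (ii), each reduct of $J\sigma$ is $J'\sigma$ with $J\to J'$, and $J'$ is again invisible. So no barb is reachable from $I\sigma$.
\end{proof}

\begin{lemma}\label{lem:subst}
Let $R\below S$. Then $R\{v/x\}\below S\{v/x\}$, and $R\{U/X\}\below S\{V/X\}$ for all processes $U\below V$.
\end{lemma}
\begin{proof}
By induction on the derivation of $R\below S$. In case (Inv), $R\{v/x\}$ is invisible by Lemma~\ref{lem:inv}, and $R\{U/X\}=R$; so (Inv) applies again. In case (Op), rename any binder apart. Both substitutions then commute with $\sel$ and with $\op$, so the induction hypothesis and (Op) give the result. The one exception is $R=X$ under $\{U/X\}$. There $S\sel^*X$, so $S\{V/X\}\sel^*V$, and $U\below S\{V/X\}$ by~\eqref{eq:sel}.
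\end{proof}

The next lemma says that each move of the left-hand process is either copied by the right-hand one or can be ignored.

\begin{lemma}[Simulation]\label{lem:sim}
Let $R\below S$ be processes, and let $R\tran\mu R'$ with $\bn(\mu)\cap\fn(S)=\emptyset$. Then
\begin{enumerate}
\item[(a)] $S\tran\mu S'$ for some $S'$ with $R'\below S'$, or
\item[(b)] $\mu=\tau$ and $R'\below S$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the height of the derivation of $R\tran\mu R'$. If $R$ is invisible, then $\mu=\tau$ and $R'$ is invisible, so (b) holds.

Otherwise $R=\op(R_i)_i$ and $S\sel^*\op(S_i)_i$, with $R_i\below S_i$ for all $i$. Observe that if $S\sel S_0$ and the conclusion holds for $S_0$, then it holds for $S$: (a) is inherited by the selection rules, and (b) by~\eqref{eq:sel}. We may therefore assume $S=\op(S_i)_i$. Consider the last rule of the derivation.

\emph{An axiom.} Here $R=\pi.R_1$ and $S=\pi.S_1$. The same axiom applies to $S$. The two targets are $R_1$ and $S_1$, or their images under the same name substitution, so (a) holds by Lemma~\ref{lem:subst}.

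\emph{A selection rule.} The premise is $R_0\tran\mu R'$ with $R\sel R_0$. Make the same selection $S\sel S_0$. Then $R_0\below S_0$. For a sum this is given, and for recursion it reads $R_1\{R/X\}\below S_1\{S/X\}$, which is Lemma~\ref{lem:subst}. By the induction hypothesis the conclusion holds for $S_0$, and hence for $S$.

\emph{A static rule.} Each premise is a transition $R_i\tran{\mu_i}R_i'$ of an argument. In \textsc{Close}, choose the extruded name outside $\fn(S)$. In every rule $\bn(\mu_i)\cap\fn(S_i)=\emptyset$ then holds, as do the side conditions for $S$. Apply the induction hypothesis to each premise.
If it yields (a) for all of them, apply the same rule to $S$. The two targets are built by the same formers from related processes, so (a) holds.
If it yields (b) for some premise, that premise is labelled $\tau$, so the rule is \textsc{Par}, \textsc{Res} or \textsc{Rel}. Then $\mu=\tau$, and $R'$ is $R$ with $R_i$ changed to $R_i'$. Since $R_i'\below S_i$, we have $R'\below S$, which is (b).
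\end{proof}

\begin{proposition}[Replacement property]\label{prop:rep}
In CCS and in the $\pi$-calculus, let $I$ be invisible, let $P$ be a process and let $C$ be a context. If $C[I]\Downarrow\alpha$ then $C[P]\Downarrow\alpha$.
\end{proposition}
\begin{proof}
Let $C[I]\to^*R$ with $R\downarrow\alpha$. Starting from $C[I]\below C[P]$, apply Lemma~\ref{lem:sim} to each reduction. This gives $C[P]\to^*S$ with $R\below S$. Apply it once more to a transition witnessing $R\downarrow\alpha$, with any bound name fresh for $S$. The label is not $\tau$, so (a) holds and $S\downarrow\alpha$.
\end{proof}

\subsection{The separation theorem}

The following example is taken from~\cite[Prop.~4.17]{LMPUY26}.

\begin{example}[Replacement fails in CCSK]\label{ex:ccsk}
Take distinct names $a,b,\tick$ and distinct keys $m,n,k$, and let
\[
K[\bullet]=(a[m].\bullet\mid\Co a[m].\nil)\mid a.\tick.\nil,\qquad\qquad B=b[n].\nil .
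\]
Both $K[\nil]$ and $K[B]$ are reachable: the first from $(a.\nil\mid\Co a.\nil)\mid a.\tick.\nil$ by $\tau[m]$, and the second from $(a.b.\nil\mid\Co a.\nil)\mid a.\tick.\nil$ by $\tau[m]$ and $b[n]$. We have $K[\nil]\Downarrow\tick$, because
\[
K[\nil]\;\rtran{\tau[m]}\;(a.\nil\mid\Co a.\nil)\mid a.\tick.\nil\;\ftran{\tau[k]}\;(a.\nil\mid\Co a[k].\nil)\mid a[k].\tick.\nil\;\downarrow\tick .
\]
In $K[B]$ the first component can only undo $b$, the second can only undo $\Co a$, and the third can only perform $a$ forwards. No two of these moves synchronise, and none is on $\tick$. Hence $K[B]\Downarrow\tick$ fails.
\end{example}

\begin{theorem}[{\cite[Thm.~4.18]{LMPUY26}}]\label{thm:main}
No encoding of CCSK into CCS or into the $\pi$-calculus is both basic and success sensitive.
\end{theorem}
\begin{proof}
Suppose that $\enc\cdot$ is such an encoding. By compositionality, the target context
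\[
D[\bullet]=C_{\mid}\bigl[\,C_{\mid}[\,C_{a[m]}[\bullet],\ \enc{\Co a[m].\nil}\,],\ \enc{a.\tick.\nil}\,\bigr]
\]
satisfies $\enc{K[\nil]}=D[\enc\nil]$ and $\enc{K[B]}=D[\enc B]$. By interaction sensitivity, $\enc\nil$ is invisible. Using success sensitivity for the outer steps and Proposition~\ref{prop:rep} for the middle one,
\[
K[\nil]\Downarrow\tick\;\Longrightarrow\;D[\enc\nil]\Downarrow\tick\;\Longrightarrow\;D[\enc B]\Downarrow\tick\;\Longrightarrow\;K[B]\Downarrow\tick .
\]
This contradicts Example~\ref{ex:ccsk}.
\end{proof}

\begin{remark}
The proof uses only top-level parallel composition in the source, and asks nothing of the encoding of choice. It therefore also gives the two refinements of the theorem noted in~\cite{LMPUY26}. To add replication or process constants to the targets, treat their rules as selection rules, with ${!R}\sel R\mid{!R}$ and with each constant selecting its body. The selection case of Lemma~\ref{lem:sim} goes through as before.
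\end{remark}

\section{Related work and conclusion}\label{sec:conc}

\paragraph{Related work}
Theorem~\ref{thm:main}, Proposition~\ref{prop:rep} and Example~\ref{ex:ccsk} are due to Lanese et al.~\cite{LMPUY26}, whose proof of the theorem is the only earlier one we know. Basic encodings, invisible processes and the method of transporting a failure of replacement along an encoding come from Banti, Pugliese and Tiezzi~\cite{BPT10,PT20}. Success sensitivity is one of Gorla's criteria~\cite{Gor10}. The statement of Lemma~\ref{lem:inv} is also known~\cite[Lemma~4.7]{PT20}. It fails in the presence of matching~\cite[Example~2.1]{BPT10}. Our contribution is the proof of the replacement property through Definition~\ref{def:below} and Lemma~\ref{lem:sim}.

That proof draws on familiar techniques. Induction on transitions over a relation closed under contexts is how Milner shows that recursion preserves bisimilarity~\cite{Mil89}. In~\cite{PT20,LMPUY26} it appears, together with an induction on the index, inside the recursion case of the induction on contexts; here it is the whole argument. Clause (Op) has the shape of Howe's closure~\cite{How96}, applied to selection instead of a behavioural preorder. It takes the place of the lemmas on summands and unfoldings in~\cite[App.~A.2]{LMPUY26}. The division of moves into those of the context and those of the invisible process occurs in~\cite[App.~A.4]{LMPUY26} for CCSK, which there has neither recursion nor name passing. Finally, the replacement property is an analogue of the genericity lemma of the $\lambda$-calculus~\cite{Bar84}, for which syntactic orders with meaningless terms at the bottom are an established tool; see, e.g.,~\cite{AGK24}.

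\paragraph{Conclusion}
The separation of CCSK from CCS and the $\pi$-calculus rests on two features of the target rules. Substitution cannot wake an invisible process, and no rule requires a subprocess to be silent, stuck or able to take an internal step in order for another subprocess to move. CCSK lacks the second feature, because a prefix can be undone only when its continuation is standard. We have not revisited the other results of~\cite{LMPUY26}, which concern non-compositional encodings.

\end{document}
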